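# A short proof of the classification of Product-MDS pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mirandola and Zémor classified the pairs of linear codes that attain the Product Singleton Bound, using coding analogues of the theorems of Kneser and Vosper. We give a direct proof, valid over every field, that uses only systematic bases and parity checks. The same method settles the case they left open for three or more codes.

## 1. Introduction

Let $F$ be a field. A *code* is a subspace of $F^n$, and $x(t)$ is the $t$-th coordinate of a word $x$. Words are multiplied coordinatewise, and $CD$ is the span of the products $xy$ with $x\in C$, $y\in D$. A code has *full support* if no coordinate vanishes on all of it. A *Reed–Solomon code* of dimension $k$ is a code
$$\{(a_1f(\alpha_1),\dots,a_nf(\alpha_n)) : f\in F[X],\ \deg f<k\},$$
where the $a_t\in F$ are nonzero, the *evaluation points* $\alpha_t\in F\cup\{\infty\}$ are distinct, and $f(\infty)$ is the coefficient of $X^{k-1}$.

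Let $C,D$ have dimensions $k,\ell$, and let $CD\ne0$ have minimum distance $d$. Randriambololona [R] proved that $d\le\max\{1,\,n-k-\ell+2\}$. The pair $(C,D)$ is *Product-MDS* (PMDS) if
$$d=n-k-\ell+2\ge 2 .$$

**Theorem 1** (Mirandola–Zémor). *Let $(C,D)$ be a PMDS pair of full-support codes.*

1. *If $d\ge3$, then $C$ and $D$ are MDS. If moreover $k,\ell\ge2$, they are Reed–Solomon codes with a common evaluation-point sequence.*
2. *If $d=2$, the coordinates can be partitioned into nonempty sets $\Omega_s$ so that $C=\bigoplus_s C_s$ and $D=\bigoplus_s D_s$, where $C_s$ and $D_s$ have support $\Omega_s$. In $F^{\Omega_s}$ we have $C_s=(g_sD_s)^\perp$ and $C_sD_s=g_s^\perp$ for some $g_s$ with no zero coordinate.*

This is the main theorem of [MZ] (Theorem 2.12), with the two cases distinguished by $d$. Full support is tacit there and cannot be omitted. Section 3 determines the PMDS pairs without full support, so nothing is lost by assuming it.

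### Previous work

The only earlier proof of the full classification that I know is that of [MZ]. It has three parts:

- a Kneser theorem for codes, proved using stabilizer algebras, an inductive $e$-transform and extension to an infinite field;
- a Vosper theorem for MDS codes, proved by puncturing, induction on the dimension and an extension lemma;
- an analysis of equality in Singleton bounds refined by the stabilizer.

Other work covers parts of this route. Kneser-type inequalities are generalized or reproved in [BL, LP, LL]. Márquez-Corbella and Pellikaan [MP] prove by puncturing, shortening and gluing that an MDS code of distance $2e+1$ with an $e$-error-correcting pair is Reed–Solomon. For $C=D$, the Vosper theorem corresponds to Castelnuovo's lemma on rational normal curves [GH, Ch. 4, §3].

### What is new

Section 2 proves Theorem 1 without any of the three parts above. For suitable bases, every nonzero product of basis words has a known support. For $d=2$ these supports are the edges of a graph, whose components give the decomposition. For $d\ge3$, two parity checks give a single identity, (3) below, from which we read off the Reed–Solomon generator matrices. Section 3 recovers the Vosper theorem as a corollary, and Section 4 answers the question of [MZ, §6] about more than two codes. Neither section is needed for Theorem 1.

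Several ideas are borrowed. Disjoint systematic forms appear in [MZ, Proposition 5.4], where they give the MDS property after Kneser's theorem has been applied; Steps 1 and 3 adapt that argument. Taking evaluation points from $(CD)^\perp$, and extending an identity from some coordinates to all, both occur in [MZ, §4]. The dimension count ending Step 2 is that of [MZ, Lemma 5.5]. Step 5 is the classical link between Cauchy matrices and Reed–Solomon codes [RS, D]. None of these results is assumed in the proof.

## 2. Proof of Theorem 1

An *information set* of a code $C$ is a set $I$ of coordinates for which restriction $C\to F^I$ is bijective. A *systematic basis* $(x_i)_{i\in I}$ is one with $\operatorname{supp}x_i\cap I=\{i\}$; we do not require $x_i(i)=1$. We call $(x_i(t))_{i\in I}$ *column $t$* of $C$. We use two textbook facts.

**(A)** A code of dimension $k$ is MDS if and only if every $k$-set is an information set. In that case, if $k\ge2$, any two columns are linearly independent.

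**(B)** A word of $(CD)^\perp$ can be prescribed arbitrarily on any $d-1$ coordinates, because any $d-1$ columns of a parity-check matrix of $CD$ are independent.

### Step 1. Products of basis words

Let $I$ be any information set of $C$, with systematic basis $(x_i)_{i\in I}$. No nonzero $y\in D$ is supported in $I$, since $x_iy$ would have weight $1$ for $i\in\operatorname{supp}y$. So $D$ has an information set $J$ disjoint from $I$, with systematic basis $(y_j)_{j\in J}$. Throughout this section, $i,i'\in I$ and $j,j'\in J$.

Let $R$ be the set of the remaining $n-k-\ell=d-2$ coordinates. The word $x_iy_j$ vanishes outside the $d$-element set $R\cup\{i,j\}$. Hence
$$x_iy_j=0\qquad\text{or}\qquad \operatorname{supp}(x_iy_j)=R\cup\{i,j\}. \tag{1}$$

### Step 2. The case $d=2$

Here $R=\emptyset$. Form a graph on $I\cup J$ by joining $i$ to $j$ when $x_iy_j\neq0$. By (1), this is equivalent to $x_i(j)\ne0$, and also to $y_j(i)\ne0$. So each basis word is supported in the connected component of its index. Thus $C=\bigoplus C_s$ and $D=\bigoplus D_s$ split along the components $\Omega_s$. By full support, $C_s$ and $D_s$ have support $\Omega_s$.

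By (B), some $g\in(CD)^\perp$ is nonzero at a vertex of $\Omega_s$. For each edge $ij$, orthogonality to the weight-two word $x_iy_j$ makes $g(j)$ a fixed nonzero multiple of $g(i)$. So $g_s=g|_{\Omega_s}$ has no zero coordinate and spans $(C_sD_s)^\perp$. In particular $C_s\subseteq(g_sD_s)^\perp$, and equality holds because
$$\dim C_s+\dim D_s=|I\cap\Omega_s|+|J\cap\Omega_s|=|\Omega_s|.$$

### Step 3. For $d\ge3$, the codes are MDS

From now on $d\ge3$. Fix $r\in R$. Given $i$, full support provides $j$ with $y_j(i)\neq0$. Then $x_iy_j\ne0$, so $x_i(r)\ne0$ by (1). Likewise every $y_j(r)$ is nonzero. Rescale the bases so that
$$x_i(r)=y_j(r)=1\qquad\text{for all } i,j.$$

Now no product $x_iy_j$ is zero, so (1) gives $x_i(t)\ne0$ for all $i$ and all $t\notin I$. This says that exchanging any $i\in I$ for any $t\notin I$ gives another information set. Since $I$ was arbitrary, and every $k$-set can be reached by exchanges, $C$ is MDS. By symmetry, so is $D$.

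### Step 4. The evaluation points

Assume $k,\ell\ge2$. By (B), choose $g,h\in(CD)^\perp$ such that

- $g$ vanishes on $R$ and is nonzero at some point of $I$;
- $h$ vanishes on $R\setminus\{r\}$ and $h(r)=-1$.

For $z=x_iy_j$ we have $z(i),z(j)\neq0$, and orthogonality reads
$$g(i)z(i)+g(j)z(j)=0,\qquad h(i)z(i)+h(j)z(j)=1 .$$
The first equation, taken for all $i,j$, shows that $g$ has no zero in $I\cup J$. Put
$$\alpha_t=h(t)/g(t)\quad(t\in I\cup J),\qquad w_{ij}=(\alpha_i-\alpha_j)\,x_iy_j .$$
Solving the two equations gives
$$w_{ij}(i)=1/g(i),\qquad w_{ij}(j)=-1/g(j), \tag{2}$$
and $w_{ij}$ vanishes on the rest of $I\cup J$. Therefore the word $w_{ij}-w_{ij'}-w_{i'j}+w_{i'j'}$ of $CD$ vanishes on $I\cup J$. Its weight is at most $d-2$, so it is zero. Rearranging,
$$(\alpha_ix_i-\alpha_{i'}x_{i'})(y_j-y_{j'})=(x_i-x_{i'})(\alpha_jy_j-\alpha_{j'}y_{j'}). \tag{3}$$

We claim that $\alpha$ extends to all $t\ne r$ so that, for some scalars $u_t,v_t$,
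$$(\alpha_t-\alpha_i)\,x_i(t)=u_t\ \text{ for all } i,\qquad (\alpha_t-\alpha_j)\,y_j(t)=v_t\ \text{ for all } j. \tag{4}$$
For $t\in I$ this holds with $u_t=0$ and, by (2), $v_t=1/(g(t)x_t(t))$. For $t\in J$ it holds with $v_t=0$ and $u_t=1/(g(t)y_t(t))$.

Let $t\in R\setminus\{r\}$. Columns $t$ and $r$ of $D$ are independent, so $y_j(t)\ne y_{j'}(t)$ for some $j,j'$. Define
$$\alpha_t=\frac{\alpha_jy_j(t)-\alpha_{j'}y_{j'}(t)}{y_j(t)-y_{j'}(t)} .$$
By (3),
$$\alpha_ix_i(t)-\alpha_{i'}x_{i'}(t)=\alpha_t\,\bigl(x_i(t)-x_{i'}(t)\bigr)\qquad\text{for all } i,i',$$
which is the first half of (4). Columns $t$ and $r$ of $C$ are also independent, so we can choose $i,i'$ with $x_i(t)\ne x_{i'}(t)$. Substitute the last equation into (3), now with arbitrary $j,j'$, and cancel $x_i(t)-x_{i'}(t)$. This gives the second half.

### Step 5. Lagrange interpolation

For $t\in I$ we have $v_t\ne0$, so by (4) column $t$ of $D$ is proportional to $\bigl(1/(\alpha_t-\alpha_j)\bigr)_{j}$. By (A), the $\alpha_t$ with $t\in I$ are therefore distinct. Hence the polynomials
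$$f_i(X)=\prod_{i'\in I\setminus\{i\}}(X-\alpha_{i'})$$
form a basis of the polynomials of degree less than $k$.

Put $\alpha_r=\infty$. For each $t$ there is a scalar $a_t$ with
$$x_i(t)=a_tf_i(\alpha_t)\qquad\text{for all } i.$$
For $t=r$, take $a_r=1$. For $t\ne r$, the nonzero vectors $\xi=(x_i(t))_i$ and $\xi=(f_i(\alpha_t))_i$ both make $(\alpha_t-\alpha_i)\xi_i$ independent of $i$. This condition determines $\xi$ up to a scalar, since at most one factor $\alpha_t-\alpha_i$ is zero.

Any two columns of $C$ are independent, so all the $a_t$ are nonzero and all the $\alpha_t$ are distinct. Thus $C$ is a Reed–Solomon code with evaluation points $(\alpha_t)$. Exchanging the roles of $C$ and $D$ in this step shows the same for $D$, with the same points. ∎

## 3. Complements

### Pairs without full support

Take $C=\langle(1,1,0)\rangle$ and $D=\langle(1,1,0),(0,0,1)\rangle$. This pair is PMDS but satisfies neither conclusion of Theorem 1. Such padding is the only exception. Write $F^A$ for the space of all words supported in $A$.

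**Proposition 2.** *Let $(C,D)$ be any PMDS pair. Let $A$ and $B$ be the complements of the supports of $D$ and $C$ respectively. Then $A\cap B=\emptyset$ and*
$$C=C'\oplus F^A,\qquad D=D'\oplus F^B,$$
*where $(C',D')$ is a full-support PMDS pair on the remaining coordinates.*

*Proof.* Step 1 did not use full support. Some $x_iy_j$ is nonzero, so $R\cup J\subseteq\operatorname{supp}D$, that is, $A\subseteq I$. For $i\in A$, every $x_iy_j$ vanishes at $i$ and hence is zero by (1). So $x_i$ vanishes on $\operatorname{supp}D$ and has support $\{i\}$. Thus $F^A\subseteq C$. Likewise $B\subseteq J$ and $F^B\subseteq D$. Deleting the coordinates in $A\cup B$ changes neither $d$ nor $n-k-\ell$. ∎

If $C=D$, then $A=B=\emptyset$. We recover [MZ, Theorem 1.2]: either $C$ is Reed–Solomon, or it is a direct sum of codes that are self-dual for nondegenerate diagonal forms. Here one-dimensional full-support codes must be counted as Reed–Solomon.

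### The Vosper theorem for codes

**Corollary 3** ([MZ, Theorem 4.2]). *Let $C,D$ be MDS codes with $k,\ell\ge2$ and $\dim CD=k+\ell-1\le n-2$. Then they are Reed–Solomon codes with a common evaluation-point sequence.*

*Proof.* Let $S$ be any set of $k+\ell-1$ coordinates, and let $t\in S$. Split $S\setminus\{t\}$ into sets of sizes $k-1$ and $\ell-1$. These are the exact zero sets of some $x\in C$ and $y\in D$, so $\operatorname{supp}(xy)\cap S=\{t\}$. Hence $S$ is an information set of $CD$. So $CD$ is MDS, $d=n-k-\ell+2\ge3$, and Theorem 1 applies. ∎

## 4. Three or more codes

In this section $F$ is finite, as in [MZ]. Let $m\ge3$, let $C_1,\dots,C_m$ be full-support codes of dimensions $k_1,\dots,k_m$, and let $d$ be the minimum distance of their product. By [R], $d\le\max\{m-1,\ n-\sum k_a+m\}$. Call the tuple *extremal* if
$$d=n-\sum_a k_a+m\ge m.$$
In [MZ, §6] the classification is stated for $d>m$ and all $k_a\ge2$, and the case $d=m$ is left open. For equal codes in characteristic zero, Li and Liu [LL] describe a related equality case through Hilbert functions.

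Call a tuple *basic* if $\sum k_a\le n$, all its codes are MDS, and one of the following holds:

- at most one code has dimension greater than $1$;
- all the codes are Reed–Solomon with a common evaluation-point sequence.

A *direct sum* of tuples uses the same partition of the coordinates for all $m$ codes.

**Theorem 4.** *A tuple is extremal if and only if it is basic, or is a direct sum of basic tuples each of which has length equal to the sum of its dimensions.*

We use Dür's theorem [D, Theorem 4]: if $2\le k\le n-2$, the evaluation-point sequences of a Reed–Solomon code of dimension $k$ form exactly one orbit of $\mathrm{PGL}_2(F)$.

*Proof.* The product of a basic tuple is MDS of dimension $\sum k_a-m+1$, so the tuple is extremal. A direct sum of the stated kind has $d=m$ and $n=\sum k_a$, so it is extremal too. We prove the converse by induction on $n$.

*Disjoint information sets.* Start with any information set $I_1$ of $C_1$. Suppose disjoint information sets $I_1,\dots,I_{a-1}$ of $C_1,\dots,C_{a-1}$ have been chosen, with systematic basis words $x_i$. Suppose a nonzero $y\in C_a$ is supported in their union, and pick $t\in\operatorname{supp}y$. Multiply $y$ by one word from each other code that is nonzero at $t$, using basis words for $C_1,\dots,C_{a-1}$. The result is nonzero and has weight at most $a-1<d$, which is impossible. So $C_a$ has an information set $I_a$ disjoint from the earlier ones.

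The set $R$ of coordinates outside $I_1\cup\dots\cup I_m$ has size $d-m$. As in (1), for $i_a\in I_a$,
$$x_{i_1}\cdots x_{i_m}\ \text{ is zero or has support }\ R\cup\{i_1,\dots,i_m\}. \tag{5}$$

*The graph.* Join indices $i,j$ in different parts $I_a$ when $x_ix_j\ne0$. By full support, any nonzero product of basis words from different factors extends to a nonzero product as in (5). Hence $R\subseteq\operatorname{supp}x_i$ for every $i$, and $i,j$ in different parts are adjacent exactly when $x_i(j)\ne0$. It follows that every vertex has a neighbour in each other part. Also, two neighbours of a vertex that lie in different parts are adjacent, since both their words are nonzero at that vertex.

We claim that any two vertices $i,j$ in different parts of one component are adjacent. If not, take a shortest path between them. Vertices two steps apart on it are nonadjacent, so they lie in the same part. Thus the path alternates between two parts. A neighbour of $i$ in a third part is then adjacent to each successive vertex of the path. It is therefore adjacent to both $i$ and $j$, which makes $i$ and $j$ adjacent, a contradiction.

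If the graph is disconnected, then $R=\emptyset$ and the tuple splits along the components. Each summand has length equal to the sum of its dimensions, and its product has distance $m$ by (5). Induction finishes this case.

*The connected case.* We may now assume that the graph is connected for every ordering of the codes and every choice of information sets. By the claim, $x_i(t)\ne0$ for all $i\in I_1$ and $t\notin I_1$. As in Step 3, $C_1$ is MDS, and likewise every $C_a$.

If at most one $k_a$ exceeds $1$, we are done. Otherwise say $k_1,k_2\ge2$, and let $z\in C_1C_2$ have weight $w>0$. Every set of $k_a-1$ coordinates is the exact zero set of a word of $C_a$. Multiplying $z$ by suitable such words for $a\ge3$ gives a nonzero word of weight at most $\max\{1,\ w-\sum_{a\ge3}(k_a-1)\}$. Hence
$$w\ge d+\sum_{a\ge3}(k_a-1)=n-k_1-k_2+2\ge3 .$$
By the Product Singleton Bound, $(C_1,C_2)$ is therefore PMDS, with distance at least $3$.

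The same holds for $(C_1,C_a)$ whenever $a\ne1$ and $k_a\ge2$. By Theorem 1, each such $C_a$ shares an evaluation-point sequence with $C_1$. All dimensions are at most $n-2$, so by Dür's theorem one sequence serves for all these codes. It also serves for any one-dimensional full-support code. Thus the tuple is basic. ∎
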